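# Asymptotic completeness for quantum impurities in conformal field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a small quantum system coupled locally, and with arbitrary strength, to a massless quantum field that need not be free. For all chiral and all rational two-dimensional conformal field theories we prove asymptotic completeness and relaxation to bound states. For general conformal field theories, in any dimension, we prove that the states which emit no radiation are exactly the bound states.

## 1. Introduction

The subject of this paper is the large-time behaviour of a quantum impurity, that is, a small system which interacts with a massless quantum field in a bounded region. The field may be a conformal field theory that is not free, and the coupling may have any strength. We assume neither an infrared condition nor a Fermi Golden Rule.

The result is easiest to state for a chiral theory, such as a current algebra or a Virasoro minimal model. The general setting is given in Section 2. Let $\mathcal H_F$ be the vacuum Hilbert space, $H_F\ge0$ the Hamiltonian, and $\mathcal A(I)$ the algebra of field observables that pass the origin during the time interval $I$. On $\mathcal H=\mathbb C^n\otimes\mathcal H_F$ consider
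$$
H=H_S\otimes 1+1\otimes H_F+H_I ,
$$
where $H_S\ge0$ is a matrix and $H_I$ is any self-adjoint element of $M_n(\mathbb C)\otimes\mathcal A((-r,r))$. Every local field observable $A$ has an outgoing version
$$
\pi_+(A)=\lim_{t\to\infty}e^{itH}e^{-itH_F}Ae^{itH_F}e^{-itH}.
$$

One expects the impurity to settle into one of a discrete set of bound states, while the rest of the energy is radiated. Asymptotic completeness is the precise form of this expectation. It asserts that
$$
\mathcal H\cong\bigoplus_j\mathcal K_j\otimes\mathcal H_j,\qquad H\cong\bigoplus_j\,(h_j\otimes1+1\otimes P_j),\tag{1.1}
$$
where the outgoing observables act irreducibly on $\mathcal H_j$, the operator $P_j$ is the energy of the radiation, and $h_j$ has pure point spectrum. Representations other than the vacuum must be admitted in (1.1). They occur already for a linear coupling to a free field, as clouds of infinitely many soft quanta.

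The difficulty is that the field has, in general, no creation operators and no number operator. Pull-through formulas, photon bounds and second-quantized propagation observables are therefore unavailable. We work instead with the commutant $\mathcal R$ of the outgoing observables, which describes whatever is never radiated. We show that $\mathcal R$ has only finitely many states below any given energy.

Two estimates are responsible for this. Both concern survival amplitudes under the *uncoupled* field dynamics. First, if $\Psi_1,\dots,\Psi_N$ are unit vectors with mean field energy at most $\bar E$, then positivity of $H_F$ implies
$$
\sup_{s\ge2r}\ \frac1N\sum_k|\langle\Psi_k,e^{-isH_F}\Psi_k\rangle|\ \ge\ e^{-\pi r\bar E}.\tag{1.2}
$$
Second, suppose that the $\Psi_k$ lie in the ranges of mutually orthogonal projections of $\mathcal R$. Let them evolve with $H$ for a long time $t$, and then switch off the interaction. Within the time $2r$ the interaction region is refilled by incoming field, which by then is close to the vacuum. This yields
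$$
\limsup_{t\to\infty}\ \sup_{s\ge2r}\ \frac1N\sum_k|\langle\Psi_{k,t},e^{-isH_F}\Psi_{k,t}\rangle|\ \le\ \frac n{\sqrt N}.\tag{1.3}
$$
By energy conservation, (1.2) applies at all times. The number of channels below the energy $E$ therefore satisfies
$$
N\le n^2e^{2\pi r(E+\|H_I\|)}.\tag{1.4}
$$
The decomposition (1.1) follows from (1.4). A variant of the same estimates shows that states relax in norm on the algebra of an entire forward light cone.

Let us compare these results with the literature. For a small system coupled to a *free* field, asymptotic completeness is known for massive bosons and in the presence of an infrared cutoff [DG1, FGS]. For massless bosons it is known for the harmonic oscillator and small perturbations of it [Ara, Sp]. It is also known for the weakly coupled, infrared regular spin-boson model, by work of Faupin and Sigal [FS] and of De Roeck, Griesemer and Kupiainen [DGK]. The latter authors use compactness to obtain norm relaxation in bounded regions, and Theorem 2.6 below is a counterpart of that result. Gérard [Ge] obtained partial results for the massless Nelson model. Dereziński and Gérard [DG2] constructed non-Fock asymptotic sectors for infrared singular couplings, without proving completeness. These works allow interactions with tails, whereas we require strict locality. We know of no earlier completeness theorem for impurities in general conformal fields.

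Such impurities have been studied in physics since the work of Affleck and Ludwig [AL]. In that literature, apparent violations of unitarity are resolved by placing the outgoing radiation in twisted sectors; see [ML] and, for recent work, [ACGR]. Our theorem shows, for the Hamiltonians considered here, that finitely many sectors suffice below any energy. In [LW, BDV] the scattering map of a boundary or an impurity is prescribed in advance. Completeness for chiral theories without an impurity is proved in [DT].

Several of our tools come from elsewhere. The incoming and outgoing algebras are modelled on the subspaces of Lax and Phillips [LP], and locating radiation in the commutant of a light cone is due to Buchholz [Bu1]. Khalfin [Kh] observed that positivity of the energy limits the decay of survival amplitudes. The estimate (1.4) has the form of Bekenstein's bound [Be]. Rigorous bounds of this form for the relative entropy of localized states were proved by Longo [Lo2] and by Hollands and Longo [HoL]; we do not use them.

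## 2. Assumptions and Results

### 2.1 Notations

The total Hilbert space is $\mathcal H=\mathcal H_S\otimes\mathcal H_F$, and operators on one factor are identified with operators on $\mathcal H$. The Hamiltonian $H_S\ge0$ of the small system has compact resolvent. The field Hamiltonian $H_F\geq0$ has a one-dimensional kernel, spanned by a unit vector $\Omega$. We put $H_0=H_S+H_F$ and denote the coupled, self-adjoint Hamiltonian by $H$. Further,
$$
\tau_t(A)=e^{itH_F}Ae^{-itH_F},\qquad\alpha_t(X)=e^{itH}Xe^{-itH},\qquad\Psi_t=e^{-itH}\Psi,
$$
and $\omega=\langle\Omega,\cdot\,\Omega\rangle$, $\omega_\Psi=\langle\Psi,\cdot\,\Psi\rangle$. The spectral subspace of $H$ for $(-\infty,E]$ is $\mathcal H_{\le E}$, and $\mathcal H_{\rm pp}$ is the closed span of the eigenvectors of $H$.

For a von Neumann algebra $\mathcal A$ on $\mathcal H_F$ we write $\mathcal A_t=\tau_t(\mathcal A)$, and $\mathcal A'$ is its commutant in $B(\mathcal H_F)$. The norm of the restriction of a functional $\varphi$ to an algebra $\mathcal N$ is written $\|\varphi\|_{\mathcal N}$.

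### 2.2 Model and Assumptions

The field comes with two von Neumann algebras $\mathcal O$ and $\mathcal I$ on $\mathcal H_F$. They describe the outgoing radiation that left the origin before time $0$, and the incoming radiation that will reach it after time $0$. We always assume that $\Omega$ is separating for both, and that
$$
\mathcal O_{-t}\subset\mathcal O,\qquad\mathcal I_t\subset\mathcal I\qquad(t\ge0).
$$
The following two assumptions on $H$ are also in force throughout.

**Assumption 2.1 (Locality).** There is $r>0$ such that $\alpha_t(A)=\tau_t(A)$ for $A\in\mathcal I_r$, $t\ge0$, and for $A\in\mathcal O_{-r}$, $t\le0$.

**Assumption 2.2 (Stability).** $H$ is bounded below, its form domain is contained in that of $H_0$, and $H_0\le aH+b$ for some $a>0$, $b\in\mathbb R$. We write $\bar E=aE+b$.

Both hold for $H=H_0+H_I$ with $H_I$ bounded and localized within distance $r$ of the origin. In that case $\bar E=E+\|H_I\|$. On the field we impose one of two further conditions.

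**Assumption 2.3 (Huygens' principle up to finite index).** There are von Neumann algebras $\mathcal A(I)$ on $\mathcal H_F$, indexed by bounded open intervals and increasing in $I$, with the following properties.

1. $\tau_t(\mathcal A(I))=\mathcal A(I+t)$, and the algebras of disjoint intervals commute.
2. $\mathcal O$ is generated by the $\mathcal A(I)$ with $I\subset(-\infty,0)$, and $\mathcal I$ by those with $I\subset(0,\infty)$.
3. For some $\kappa<\infty$ there is a normal conditional expectation $\mathbb E:\mathcal O'\to\mathcal I$ with $x\le\kappa\,\mathbb E(x)$ for all $x\ge0$. The same holds with $\mathcal O$ and $\mathcal I$ interchanged.

**Assumption 2.4 (Scale invariance).** $\Omega$ is cyclic for $\mathcal O$ and $\mathcal I$, and the associated modular operators satisfy $\Delta_{\mathcal I}=\Delta_{\mathcal O}^{-1}$.

Assumption 2.3 holds with $\kappa=1$ in every chiral conformal theory, and with finite $\kappa$ in every rational two-dimensional one. Assumption 2.4 holds for conformal nets in any dimension. The Appendix verifies these claims.

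### 2.3 Results

Let $\mathcal O_\infty=\bigcup_s\mathcal O_s$. By Assumption 2.1, for $A\in\mathcal O_s$ the operator
$$
\pi_+(A):=\alpha_t(\tau_{-t}(A))
$$
is independent of $t\ge s+r$. Thus $\pi_+$ is a representation of $\mathcal O_\infty$ on $\mathcal H$, normal on each $\mathcal O_s$, and
$$
\alpha_t\circ\pi_+=\pi_+\circ\tau_t,\qquad\pi_+(A)=A\quad\text{for }A\in\mathcal O_{-r}.\tag{2.1}
$$
By the *vacuum representation* we mean the GNS representation of $\omega$ on $\mathcal O_\infty$. A vector $\Psi$ is an *asymptotic vacuum* if $\omega_\Psi\circ\pi_+=\|\Psi\|^2\omega$.

**Theorem 2.5 (Asymptotic completeness).** *Let Assumption 2.3 hold. Then there are countably many pairs of nonzero Hilbert spaces $\mathcal K_j,\mathcal H_j$ and a unitary $W_+:\bigoplus_j\mathcal K_j\otimes\mathcal H_j\to\mathcal H$ such that*
$$
W_+^*\pi_+(A)W_+=\bigoplus_j1\otimes\pi_j(A),\qquad W_+^*HW_+=\bigoplus_j\,(h_j\otimes1+1\otimes P_j),
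$$
*with the following properties.*

(a) *The representations $\pi_j$ are irreducible and pairwise inequivalent. The group $e^{itP_j}$ implements $\tau_t$ in $\pi_j$, and $\inf\sigma(P_j)=0$.*

(b) *For every $E$, the rank $N(E)$ of the spectral projection of $h=\bigoplus_jh_j$ for $(-\infty,E]$ is finite. If $n=\dim\mathcal H_S<\infty$, then*
$$
N(E)\le\kappa\,n^2e^{2\pi r\bar E}.
$$

(c) *$H$ has no singular continuous spectrum. If some $\pi_j$ is the vacuum representation, with vacuum vector $\Omega_j$, then $\mathcal H_{\rm pp}=W_+(\mathcal K_j\otimes\Omega_j)$. Otherwise $H$ has no eigenvalues.*

We suppress $W_+$ from the notation when no confusion can arise. The next result shows that the eigenvectors of $h_j$ describe bound states in every sector, also where $H$ has no eigenvectors. Put
$$
\mathcal M=B(\mathcal H_S)\,\bar\otimes\,\mathcal O_{-r}',\qquad\mathcal N_j=\pi_j(\mathcal O_{-r})'\subset B(\mathcal H_j).
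$$
In the examples, $\mathcal M$ contains all observables in the forward light cone with apex at time $-r$. Since $r$ can be enlarged without changing $\pi_+$, every local observable is covered. The $j$-th diagonal block $X_j$ of $X\in\mathcal M$ belongs to $B(\mathcal K_j)\,\bar\otimes\,\mathcal N_j$.

**Theorem 2.6 (Relaxation).** *Let Assumption 2.3 hold. There are normal states $\sigma_j$ on $\mathcal N_j$, invariant under $Y\mapsto e^{itP_j}Ye^{-itP_j}$ for $t\ge0$, such that for every unit vector $\Psi\in\mathcal H$,*
$$
\lim_{t\to\infty}\ \sup_{X\in\mathcal M,\ \|X\|\le1}\Big|\langle\Psi_t,X\Psi_t\rangle-\sum_j\big(e^{-ith_j}\rho_je^{ith_j}\otimes\sigma_j\big)(X_j)\Big|=0 .
$$
*Here $\rho_j$ is the reduced density matrix on $\mathcal K_j$ of the $j$-th component of $\Psi$.*

Without Huygens' principle we obtain completeness in the vacuum sector.

**Theorem 2.7 (Asymptotic vacua are bound states).** *Let Assumption 2.4 hold. Then the set of asymptotic vacua equals $\mathcal H_{\rm pp}$. The wave operator*
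$$
\mathcal H_{\rm pp}\otimes\mathcal H_F\to\mathcal H,\qquad\Psi\otimes A\Omega\mapsto\pi_+(A)\Psi,
$$
*is an isometry, and its range contains every subspace on which $\pi_+$ acts as the vacuum representation. The number of eigenvalues of $H$ in $(-\infty,E]$, counted with multiplicity, is finite. If $n=\dim\mathcal H_S<\infty$, it is at most $n\,e^{\pi r\bar E}$.*

Theorem 2.7 makes no claim about the other sectors. Also, Theorem 2.5 does not determine which representations $\pi_j$ occur for a given interaction.

**Remark 2.8.** The assumptions are invariant under passing to the conjugate Hilbert space, which reverses time, and interchanging $\mathcal O$ and $\mathcal I$. All results therefore hold for $t\to-\infty$ as well, with a representation $\pi_-$ of $\bigcup_s\mathcal I_s$. Under Assumption 2.3, the scattering operator $W_+^*W_-$ is thus a unitary from the incoming to the outgoing channels.

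**Remark 2.9.** Assumption 2.2 cannot be omitted. In a nontrivial chiral theory $\mathcal A((-r,r))$ is of type III, so it contains isometries $v_1,v_2,\dots$ with $\sum_kv_kv_k^*=1$. Define a unitary $U:\ell^2\otimes\mathcal H_F\to\mathcal H_F$ by $U(\delta_k\otimes\xi)=v_k\xi$. Then $H=U(h\otimes1+1\otimes H_F)U^*$ satisfies Assumption 2.1 for every $h\ge0$, including those with singular continuous spectrum.

## 3. Technical tools

Neither Assumption 2.3 nor Assumption 2.4 is used in this section. The first two lemmas are standard; compare [Arv] for the first.

**Lemma 3.1.** *Let $\mathcal N_t$, $t\ge0$, be a decreasing family of von Neumann algebras and $\varphi$ a normal functional on $\mathcal N_0$. Then $\|\varphi\|_{\mathcal N_t}$ decreases to $\|\varphi\|_{\bigcap\mathcal N_t}$.*

*Proof.* Choose $x_t$ in the unit ball of $\mathcal N_t$ with $\varphi(x_t)=\|\varphi\|_{\mathcal N_t}$. An ultraweak cluster point $x$ as $t\to\infty$ lies in the unit ball of $\bigcap\mathcal N_t$, and $\varphi(x)=\lim_t\|\varphi\|_{\mathcal N_t}$. ∎

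**Lemma 3.2.** *If $\Omega$ is separating for a von Neumann algebra $\mathcal A$ on $\mathcal H_F$, then $\bigcap_{t\in\mathbb R}\mathcal A_t=\mathbb C1$.*

*Proof.* Let $x$ lie in the intersection and let $y\in\mathcal A'$. Then $y$ commutes with $\tau_s(x)$ for all $s$, so
$$
\langle y^*\Omega,e^{isH_F}x\Omega\rangle=\langle x^*\Omega,e^{-isH_F}y\Omega\rangle .
$$
The two sides have bounded holomorphic extensions to opposite half-planes, hence they are constant. Since $\mathcal A'\Omega$ is dense, $x\Omega\in\ker H_F=\mathbb C\Omega$. As $\Omega$ is separating, $x$ is a scalar. ∎

These lemmas imply that for every unit vector $\Psi\in\mathcal H$,
$$
\delta_\Psi(t):=\|\omega_\Psi-\omega\|_{\mathcal I_t}\to0,\qquad\|\omega_\Psi-\omega\|_{\mathcal O_{-t}}\to0\qquad(t\to\infty).\tag{3.1}
$$

**Lemma 3.3.** *Every eigenvector of $H$ is an asymptotic vacuum.*

*Proof.* Let $\Psi$ be a normalized eigenvector and $A\in\mathcal O_s$. For large $t$ we have $\omega_\Psi(\pi_+(A))=\omega_\Psi(\tau_{-t}(A))$. By (3.1) this tends to $\omega(A)$. ∎

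**Lemma 3.4 (Borchers–Arveson theorem [BR, Theorem 3.2.46]).** *Let $\mathcal F$ be a von Neumann algebra on $\mathcal H$ with $\alpha_t(\mathcal F)=\mathcal F$ for all $t$. Since $H$ is bounded below, there is a self-adjoint $P\ge0$ with $e^{itP}\in\mathcal F$ and $\alpha_t(X)=e^{itP}Xe^{-itP}$ for all $X\in\mathcal F$.*

We also need the two-constants theorem. Let $F$ be holomorphic in the lower half-plane, continuous on its closure, and bounded by $1$. The subharmonic function $\log|F|$ is dominated by the Poisson integral of its boundary values. Hence, for $\beta>0$ and $\theta=\pi^{-1}\arctan(\beta/2r)$,
$$
\begin{aligned}
|F(s)|\le\eta\ \text{ for }s\ge2r\quad&\Longrightarrow\quad|F(-i\beta)|\le\eta^{\theta},\\
|F(s)|\le\eta\ \text{ for }|s|\ge2r\quad&\Longrightarrow\quad|F(-i\beta)|\le\eta^{2\theta}.
\end{aligned}\tag{3.2}
$$

To treat finite and infinite small systems together, we introduce a cutoff for $E\ge\inf\sigma(H)$. If $\dim\mathcal H_S<\infty$, put $Q_E=1$ and $m=1$. Otherwise put $Q_E=1_{[0,2\bar E]}(H_S)$ and $m=1/2$. In both cases let $n_E$ be the rank of $Q_E$ on $\mathcal H_S$, and let
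$$
\gamma_E=m\,e^{-\pi r\bar E/m}.
$$

**Lemma 3.5 (Survival amplitudes).** *For any unit vectors $\Psi_1,\dots,\Psi_N\in\mathcal H_{\le E}$,*
$$
\sup_{s\ge2r}\ \frac1N\sum_{k=1}^N\big|\langle\Psi_k,Q_Ee^{-isH_F}\Psi_k\rangle\big|\ \ge\ \gamma_E .
$$

*Proof.* Let $\mu$ be the average of the spectral measures of $H_F$ in the vectors $Q_E\Psi_k$. By Assumption 2.2, $\langle\Psi_k,H_0\Psi_k\rangle\le\bar E$. So the first moment of $\mu$ is at most $\bar E$, and by Markov's inequality its mass $m'$ is at least $m$. Put
$$
F(z)=\frac1{m'}\int e^{-iz\lambda}\,d\mu(\lambda),\qquad\eta=\sup_{s\ge2r}|F(s)| .
$$
Since $|F(-s)|=|F(s)|$, Jensen's inequality and (3.2) give
$$
e^{-\beta\bar E/m'}\le F(-i\beta)\le\eta^{2\theta}.
$$
As $\beta\to0$ we have $\beta/2\theta\to\pi r$. Therefore $m'\eta\ge m'e^{-\pi r\bar E/m'}\ge\gamma_E$, which implies the claim. ∎

## 4. The number of trapped states

In Sections 4–6, Assumption 2.3 holds. Let $\mathcal F$ be the von Neumann algebra generated by $\pi_+(\mathcal O_\infty)$, and let $\mathcal R$ be its commutant in $B(\mathcal H)$. By (2.1), both are invariant under $\alpha_t$ for all real $t$, and $\alpha_t(\mathcal M)$ is the commutant of $\pi_+(\mathcal O_{t-r})$. Hence $\alpha_t(\mathcal M)$ decreases in $t$, and
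$$
\mathcal R=\bigcap_{t\ge0}\alpha_t(\mathcal M)\subset\mathcal M.\tag{4.1}
$$

The next lemma expresses that the interaction region is refilled with vacuum once the coupling is switched off.

**Lemma 4.1.** *Let $Q$ be a projection of rank $n<\infty$ on $\mathcal H_S$. There is a positive normal functional $\nu$ on $\mathcal M$ with $\nu(1)=\kappa n^2$ such that*
$$
\|p\,Qe^{-isH_F}\Psi_t\|^2\le\nu(p)+\kappa n^2\delta_\Psi(t)
$$
*for all projections $p\in\mathcal M$, unit vectors $\Psi$, and $t\ge0$, $s\ge2r$.*

*Proof.* Let $e_1,\dots,e_n$ be an orthonormal basis of $\operatorname{Ran}Q$. For $X\in\mathcal M$ let $X_{ii}\in\mathcal O_{-r}'$ be the corresponding diagonal matrix elements. Define
$$
y(X)=\kappa n\,(\tau_{-r}\circ\mathbb E\circ\tau_r)\Big(\sum_{i=1}^nX_{ii}\Big)\in\mathcal I_{-r},\qquad\nu(X)=\omega(y(X)).
$$
The map $y$ is positive and normal, and $y(1)=\kappa n^2$. For $\Phi\in\mathcal H$ write $Q\Phi=\sum_ie_i\otimes\phi_i$. The Cauchy–Schwarz inequality and Assumption 2.3 give
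$$
\|pQ\Phi\|^2\le n\sum_i\langle\phi_i,p_{ii}\phi_i\rangle\le n\Big\langle\Phi,\sum_ip_{ii}\,\Phi\Big\rangle\le\langle\Phi,y(p)\Phi\rangle .
$$
Take $\Phi=e^{-isH_F}\Psi_t$. Since $s\ge2r$, we have $\tau_s(y(p))\in\mathcal I_r$. By Assumption 2.1 the right-hand side equals
$$
\omega_\Psi\big(\alpha_t(\tau_s(y(p)))\big)=\omega_\Psi\big(\tau_{t+s}(y(p))\big).
$$
The operator $\tau_{t+s}(y(p))$ lies in $\mathcal I_t$, has norm at most $\kappa n^2$, and has vacuum expectation $\nu(p)$. The claim follows from the definition of $\delta_\Psi$. ∎

**Proposition 4.2.** *Let $p_1,\dots,p_N\in\mathcal R$ be mutually orthogonal projections, and suppose that each $\operatorname{Ran}p_k$ contains a unit vector $\Psi_k\in\mathcal H_{\le E}$. Then $N\le\kappa\,n_E^2\,\gamma_E^{-2}$.*

*Proof.* The projections $p_{k,t}=\alpha_{-t}(p_k)$ are mutually orthogonal, belong to $\mathcal R\subset\mathcal M$, and satisfy $p_{k,t}\Psi_{k,t}=\Psi_{k,t}$. Lemma 4.1 with $Q=Q_E$ gives, for $s\ge2r$,
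$$
|\langle\Psi_{k,t},Q_Ee^{-isH_F}\Psi_{k,t}\rangle|^2\le\|p_{k,t}Q_Ee^{-isH_F}\Psi_{k,t}\|^2\le\nu(p_{k,t})+\kappa n_E^2\delta_{\Psi_k}(t).
$$
We average over $k$ and use $\sum_k\nu(p_{k,t})\le\kappa n_E^2$. Lemma 3.5 applies to the vectors $\Psi_{k,t}\in\mathcal H_{\le E}$, so by the Cauchy–Schwarz inequality
$$
\gamma_E^2\le\frac{\kappa n_E^2}N+\kappa n_E^2\max_k\delta_{\Psi_k}(t).
$$
Now let $t\to\infty$ and use (3.1). ∎

## 5. Proof of the main result

### 5.1 Decomposition into channels

We prove parts (a) and (b) of Theorem 2.5. Let $P$ be the operator of Lemma 3.4. Since $\alpha_t(e^{isP})=e^{isP}$, the groups generated by $H$ and $P$ commute. Hence
$$
e^{itK}:=e^{itH}e^{-itP}
$$
is a strongly continuous unitary group. It commutes with $\mathcal F$, so it lies in $\mathcal R$.

For $\lambda>0$ let $z_\lambda$ be the projection onto the closed span of $\mathcal F\,1_{[0,\lambda]}(P)\mathcal H$. It belongs to the center $\mathcal F\cap\mathcal R$. The projections
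$$
q_\lambda=z_\lambda\,1_{[-\lambda,\lambda]}(K)\in\mathcal R
$$
increase to $1$ as $\lambda\to\infty$.

Let $p\le q_\lambda$ be a nonzero projection in $\mathcal R$. Then the projection $p\,1_{[0,\lambda]}(P)$ is nonzero, because otherwise $pz_\lambda=0$. On its range $K\le\lambda$ and $P\le\lambda$, so this range is contained in $\mathcal H_{\le2\lambda}$. By Proposition 4.2, the number of mutually orthogonal nonzero subprojections of $q_\lambda$ in $\mathcal R$ is bounded. Thus $q_\lambda$ is a finite sum of minimal projections of $\mathcal R$.

The minimal projections of $\mathcal R$ therefore have supremum $1$, and $\mathcal R$ is a direct sum of type I factors. This gives a unitary identification $W_+$ under which
$$
\mathcal H=\bigoplus_j\mathcal K_j\otimes\mathcal H_j,\qquad\mathcal R=\bigoplus_jB(\mathcal K_j)\otimes1,\qquad\mathcal F=\bigoplus_j1\otimes B(\mathcal H_j).\tag{5.1}
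$$
Consequently $\pi_+=\bigoplus_j1\otimes\pi_j$, with irreducible and pairwise inequivalent $\pi_j$. Moreover $P=\bigoplus_j1\otimes P_j$ and $K=\bigoplus_jh_j\otimes1$. We subtract the constant $\inf\sigma(P_j)$ from $P_j$ and add it to $h_j$. Together with (2.1), this proves (a).

For (b), let $u_1,\dots,u_N$ be orthonormal vectors in $\bigoplus_j\mathcal K_j$ with $u_k\in\operatorname{Ran}1_{(-\infty,E]}(h_{j(k)})$. Given $\epsilon>0$, choose unit vectors $\xi_j\in\operatorname{Ran}1_{[0,\epsilon]}(P_j)$. Proposition 4.2 applies at the energy $E+\epsilon$ to
$$
p_k=|u_k\rangle\langle u_k|\otimes1,\qquad\Psi_k=u_k\otimes\xi_{j(k)} .
$$
Hence $N(E)\le\kappa\,n_{E+\epsilon}^2\gamma_{E+\epsilon}^{-2}<\infty$. If $\dim\mathcal H_S=n<\infty$, the limit $\epsilon\to0$ gives the stated bound. Every $j$ contributes to $N(E)$ for large $E$, so there are only countably many sectors. ∎

### 5.2 The singular spectrum

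We turn to part (c). For $X\in\mathcal F$ and a Schwartz function $g$, put
$$
X(g)=\int g(t)\alpha_t(X)\,dt,\qquad\hat g(\lambda)=\int g(t)e^{it\lambda}\,dt .
$$
If $\operatorname{supp}\hat g\subset(-\infty,-\delta)$ with $\delta>0$, then $X(g)$ maps $\mathcal H_{\le E}$ into $\mathcal H_{\le E-\delta}$. The following lemma and its proof are due to Buchholz [Bu2], who treated spatial translations.

**Lemma 5.1.** *Let $g$ be as above, $A\in\mathcal A(I)$ and $B=\pi_+(A)(g)$. Then $\int\|B\Psi_t\|^2dt<\infty$ for all $\Psi\in\mathcal H_{\le E}$.*

*Proof.* Write $B_t=\alpha_t(B)$. By (2.1), $\pi_+(A)$ commutes with $\alpha_t(\pi_+(A))^*$ for $|t|>|I|$. Hence $c=\int\|[B,B_t^*]\|\,dt$ is finite.

Fix $T$, put $G=\int_{-T}^TB_t^*B_t\,dt$, and let $C(E)$ be the supremum of $\langle\Psi,G\Psi\rangle$ over the unit ball of $\mathcal H_{\le E}$. For $\Psi$ in this ball,
$$
\|G\Psi\|^2=\int_{-T}^T\!\int_{-T}^T\Big(\langle B_tB_s\Psi,B_sB_t\Psi\rangle+\langle B_s\Psi,[B_s,B_t^*]B_t\Psi\rangle\Big)\,ds\,dt .
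$$
The first term is bounded by $\iint\|B_tB_s\Psi\|^2\le C(E-\delta)\langle\Psi,G\Psi\rangle$. The second is bounded by $c\langle\Psi,G\Psi\rangle$, by Young's inequality. Since $\langle\Psi,G\Psi\rangle^2\le\|G\Psi\|^2$, we obtain $C(E)\le C(E-\delta)+c$. As $C(E)=0$ for $E<\inf\sigma(H)$, iteration bounds $C(E)$ uniformly in $T$. ∎

Let $\Psi\in\mathcal H_{\le E}$ be orthogonal to the absolutely continuous subspace of $H$. For any $\chi\in\mathcal H$, the function $t\mapsto\langle\chi,B\Psi_t\rangle$ is the Fourier transform of a singular measure. By Lemma 5.1 it is square integrable, so it vanishes. Thus $X(g)\Psi=0$ for all $X\in\bigcup_I\pi_+(\mathcal A(I))$. This algebra is ultraweakly dense in $\mathcal F$, and $X\mapsto\langle\chi,X(g)\Psi\rangle$ is normal. Hence $X(g)\Psi=0$ for all $X\in\mathcal F$.

In the $j$-th summand of (5.1), and for small $\delta$, take $X=1\otimes|\xi\rangle\langle\zeta|$ with
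$$
0\ne\xi\in\operatorname{Ran}1_{[0,\delta]}(P_j),\qquad\zeta\in\operatorname{Ran}1_{[3\delta,1/\delta]}(P_j).
$$
If $\hat g=1$ on $[-1/\delta,-2\delta]$, then $X(g)=X$, so $X\Psi=0$. Since $j,\delta,\zeta$ are arbitrary, $\Psi\in\bigoplus_j\mathcal K_j\otimes\ker P_j$. By (b), this space is spanned by eigenvectors of $H$. There is therefore no singular continuous spectrum, and
$$
\mathcal H_{\rm pp}=\bigoplus_j\mathcal K_j\otimes\ker P_j .\tag{5.2}
$$

By Lemma 3.3, a unit vector in $\ker P_j$ induces the state $\omega$ in the representation $\pi_j$. As $\pi_j$ is irreducible, it is then the vacuum representation, and the vector is unique up to a phase. By inequivalence this happens for at most one $j$.

Conversely, suppose that $\Omega_j\in\mathcal H_j$ induces $\omega$. Then so does $e^{itP_j}\Omega_j$, so $\Omega_j$ is an eigenvector of $P_j$. Its eigenvalue is $0$ by (5.2). This completes the proof of Theorem 2.5. ∎

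## 6. Relaxation in the forward light cone

In this section we prove Theorem 2.6. The main point is that limits of late-time states remain normal on $\mathcal M$.

**Proposition 6.1.** *Let $\Phi\in\mathcal H_{\le E}$ be a unit vector. Let $\sigma$ be a weak-$*$ cluster point, as $T\to\infty$, of the states $T^{-1}\int_0^T\omega_{\Phi_t}\,dt$ on $\mathcal M$. Then $\sigma$ is normal, and $\sigma\circ\alpha_t=\sigma$ for $t\ge0$.*

*Proof.* Invariance follows from the averaging. For small $\beta>0$ let $Q=1_{[0,1/\beta]}(H_S)$, with rank $n$, and let $\nu$ be the functional of Lemma 4.1. For a projection $p\in\mathcal M$ and a unit vector $\chi$, apply the first line of (3.2) to $F(z)=\langle\chi,pQe^{-izH_F}\Phi_t\rangle$. This gives
$$
\|pQe^{-\beta H_F}\Phi_t\|\le\big(\nu(p)+\kappa n^2\delta_\Phi(t)\big)^{\theta/2}.
$$
By the functional calculus, $(1-Qe^{-\beta H_F})^2\le\beta H_0$. Hence $\|\Phi_t-Qe^{-\beta H_F}\Phi_t\|^2\le\beta\bar E$ for all $t$, and
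$$
\sigma(p)^{1/2}\le\limsup_{t\to\infty}\|p\Phi_t\|\le\nu(p)^{\theta/2}+(\beta\bar E)^{1/2}.
$$
If a net of projections $p_i\in\mathcal M$ decreases to $0$, then $\nu(p_i)\to0$, so $\limsup_i\sigma(p_i)\le\beta\bar E$. Since $\beta$ is arbitrary, $\sigma$ is completely additive and therefore normal. ∎

*Proof of Theorem 2.6.* Fix $j$. Apply Proposition 6.1 to $\Phi=u\otimes\xi$, where $u$ is a normalized eigenvector of $h_j$ and $\xi\in\operatorname{Ran}1_{[0,1]}(P_j)$ is a unit vector. For $Y\in\mathcal N_j$, the operator $|u\rangle\langle u|\otimes Y$ commutes with $\pi_+(\mathcal O_{-r})=\mathcal O_{-r}$, so it lies in $\mathcal M$. Put
$$
\sigma_j(Y)=\sigma(|u\rangle\langle u|\otimes Y).
$$
Since $\Phi_t\in u\otimes\mathcal H_j$ for all $t$, this is a state. It is normal and has the required invariance.

Given a unit vector $\Psi$, define a normal state on $\mathcal M$ by $\varphi(X)=\sum_j(\rho_j\otimes\sigma_j)(X_j)$. By the invariance of the $\sigma_j$, the supremum in the theorem equals
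$$
\|(\omega_\Psi-\varphi)\circ\alpha_t\|_{\mathcal M}=\|\omega_\Psi-\varphi\|_{\alpha_t(\mathcal M)} .
$$
By Lemma 3.1 and (4.1), this converges to $\|\omega_\Psi-\varphi\|_{\mathcal R}$. The limit is zero by (5.1) and the definition of $\rho_j$. ∎

## 7. Fields without Huygens' principle

In this section Assumption 2.4 holds, and we prove Theorem 2.7. Modular theory provides a substitute for Lemma 4.1.

We say that a bounded operator $w:\mathcal H_F\to\mathcal H$ *intertwines* an algebra $\mathcal A$ if $Aw=wA$ for all $A\in\mathcal A$. Fix $E$ and an orthonormal basis $e_1,\dots,e_{n_E}$ of $\operatorname{Ran}Q_E$. The components $w^i=(\langle e_i|\otimes1)w$ of such an operator belong to $\mathcal A'$. Put
$$
[w]^2=\sum_{i=1}^{n_E}\|(w^i)^*\Omega\|^2=\sum_{i=1}^{n_E}\|w^*(e_i\otimes\Omega)\|^2 .
$$
Then $[w]^2\le n_E$ for every contraction. If $w_1,\dots,w_N$ are isometries with mutually orthogonal ranges, then $\sum_kw_kw_k^*\le1$, and hence
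$$
\sum_{k=1}^N[w_k]^2\le n_E.\tag{7.1}
$$

**Lemma 7.1.** *If $w$ intertwines $\mathcal O_{-r}$ and $v$ intertwines $\mathcal I_r$, then*
$$
|\langle w\Omega,Q_Ee^{-isH_F}v\Omega\rangle|\le[w]\,[v]\qquad(s\ge2r).
$$

*Proof.* The scalar product equals $\sum_i\langle x_i\Omega,y_i\Omega\rangle$, where
$$
x_i=\tau_{s-r}(w^i)\in\mathcal O_{s-2r}'\subset\mathcal O',\qquad y_i=\tau_{-r}(v^i)\in\mathcal I' .
$$
Let $\Delta$ be the modular operator of $(\mathcal O',\Omega)$. By Assumption 2.4, that of $(\mathcal I',\Omega)$ is $\Delta^{-1}$. Hence
$$
|\langle x_i\Omega,y_i\Omega\rangle|\le\|\Delta^{1/2}x_i\Omega\|\,\|\Delta^{-1/2}y_i\Omega\|=\|(w^i)^*\Omega\|\,\|(v^i)^*\Omega\| .
$$
Sum over $i$ and use the Cauchy–Schwarz inequality. ∎

**Lemma 7.2.** *Let $\Psi\in\mathcal H$ be a unit vector and $\epsilon>0$. For all large $t$ there is a contraction $v_t$ intertwining $\mathcal I_r$ with $\|\Psi_t-v_t\Omega\|\le\epsilon$.*

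*Proof.* By Lemma 3.2, the algebra $\bigcup_{T>0}B(\mathcal H_S)\,\bar\otimes\,\mathcal I_T'$ is strongly dense in $B(\mathcal H)$. Fix a unit vector $e\in\mathcal H_S$. By Kaplansky's density theorem there are $T>0$ and a contraction $X\in B(\mathcal H_S)\,\bar\otimes\,\mathcal I_T'$ with $\|\Psi-X(e\otimes\Omega)\|\le\epsilon$.

Define $v\xi=X(e\otimes\xi)$ and $v_t=e^{-itH}ve^{itH_F}$. Then $\|\Psi_t-v_t\Omega\|\le\epsilon$. For $A\in\mathcal I_r$ and $t\ge T$, Assumption 2.1 gives
$$
Av_t=e^{-itH}\tau_t(A)\,v\,e^{itH_F}=e^{-itH}v\,\tau_t(A)e^{itH_F}=v_tA .\qquad∎
$$

*Proof of Theorem 2.7.* Let $\mathcal V$ be the set of asymptotic vacua. For $\Psi\in\mathcal V$, the formula $w_\Psi A\Omega=\pi_+(A)\Psi$, $A\in\mathcal O_\infty$, defines a bounded operator $\mathcal H_F\to\mathcal H$ with $\pi_+(A)w_\Psi=w_\Psi A$. By (2.1), it intertwines $\mathcal O_{-r}$.

Lemma 3.2, applied to $\mathcal O'$, shows that $\mathcal O_\infty$ is irreducible on $\mathcal H_F$. Therefore
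$$
w_\Psi^*w_\Phi=\langle\Psi,\Phi\rangle1\qquad(\Psi,\Phi\in\mathcal V).\tag{7.2}
$$
In particular $\langle\Psi,\pi_+(A)\Phi\rangle=\omega(A)\langle\Psi,\Phi\rangle$, so $\mathcal V$ is a closed subspace. It is invariant under $e^{-itH}$ by (2.1), and it contains $\mathcal H_{\rm pp}$ by Lemma 3.3.

Let $\Psi_1,\dots,\Psi_N\in\mathcal V\cap\mathcal H_{\le E}$ be orthonormal. Given $\epsilon>0$, choose $t$ so large that Lemma 7.2 provides contractions $v_1,\dots,v_N$ for all of them. By (7.2), the operators $w_k=w_{\Psi_{k,t}}$ are isometries with orthogonal ranges. Lemmas 3.5 and 7.1, together with (7.1), yield
$$
\gamma_E\le\epsilon+\frac1N\sum_k[w_k][v_k]\le\epsilon+\frac{n_E}{\sqrt N}.\tag{7.3}
$$
Thus $\mathcal V\cap\mathcal H_{\le E}$ is finite-dimensional for every $E$. Since $\mathcal V$ reduces $H$, it is spanned by eigenvectors, and $\mathcal V=\mathcal H_{\rm pp}$.

The wave operator is isometric by (7.2). A subspace carrying the vacuum representation has a cyclic vector in $\mathcal V$, so it lies in the range of the wave operator.

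Finally, let $\Psi_1,\dots,\Psi_N\in\mathcal H_{\le E}$ be orthonormal eigenvectors. By Remark 2.8 they are also asymptotic vacua for $\pi_-$. The time-reversed form of (7.2) gives isometries $v_k$ with orthogonal ranges that intertwine $\mathcal I_r$ and satisfy $v_k\Omega=\Psi_k$. The first inequality of (7.3) then holds with $t=\epsilon=0$, and (7.1) applies to both families. We obtain $\gamma_E\le n_E/N$. For $\dim\mathcal H_S=n<\infty$ this reads $N\le n\,e^{\pi r\bar E}$. ∎

## Appendix. Verification of the assumptions

**Chiral theories.** Let $\mathcal A$ be a local Möbius covariant net on $S^1=\mathbb R\cup\{\infty\}$ with positive energy and unique vacuum, and let $H_F$ generate the translations of $\mathbb R$. A translation invariant vector is Möbius invariant, so $\ker H_F=\mathbb C\Omega$. Put $\mathcal O=\mathcal A((-\infty,0))$ and $\mathcal I=\mathcal A((0,\infty))$. The vacuum is separating for both by the Reeh–Schlieder theorem. Haag duality on the circle [BGL, Theorem 2.3(i)] gives $\mathcal O'=\mathcal I$. So Assumption 2.3 holds with $\kappa=1$, without any rationality condition.

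**Rational two-dimensional theories.** Such a theory is a finite-index extension of the product $\mathcal B=\mathcal B_L\otimes\mathcal B_R$ of its chiral subnets [Re]. Its vacuum Hilbert space carries a representation $\pi$ of $\mathcal B$ with finite statistical dimension $d(\pi)$. Take
$$
\mathcal A(I)=\pi(\mathcal B_L(I)\otimes\mathcal B_R(I)).
$$
By the index-statistics theorem, $\mathcal I\subset\mathcal O'$ and $\mathcal O\subset\mathcal I'$ are subfactors of index $d(\pi)^2$. The Pimsner–Popa inequality gives $x\le d(\pi)^2\,\mathbb E(x)$ for $x\ge0$ and the minimal expectations; see [Lo1] for both facts. Hence Assumption 2.3 holds with $\kappa=d(\pi)^2$.

Every observable in the double cone $|t|+|x|<r$, chiral or not, commutes with $\mathcal I_r$ and $\mathcal O_{-r}$. Indeed, the chiral generators of these algebras can be moved along light rays into the spacelike complement of the double cone. The same index argument applies to a chiral Fermi net over its even subnet, with $\kappa=4$.

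**Conformal nets in any dimension.** Let $\mathfrak A$ be a conformally covariant net on Minkowski space in the sense of [BGL], with unique vacuum. Let $V_\pm$ be the forward and backward light cones, and put
$$
\mathcal O=\mathfrak A(V_+)',\qquad\mathcal I=\mathfrak A(V_-)' .
$$
The vacuum is cyclic and separating for $\mathfrak A(V_\pm)$, and by [BGL, Theorem 2.3(ii)] the modular groups of both cones are the dilations. Time translations compress the two cones for opposite signs of $t$. Borchers' commutation relations [Bo] then show that the two modular groups scale $H_F$ by reciprocal factors $e^{\mp2\pi s}$. They are therefore inverse to each other, which is Assumption 2.4.

The double cone $|t|+|\mathbf x|<r$ is the intersection of $V_+$ shifted to time $-r$ with $V_-$ shifted to time $r$. Its observables therefore commute with $\mathcal O_{-r}$ and $\mathcal I_r$. For the free massless scalar field in $3+1$ dimensions one has $\mathfrak A(V_+)'=\mathfrak A(V_-)$ [HiL]. In that case Assumption 2.3 holds as well, with $\kappa=1$ and with $\mathcal A(I)$ the algebra of the double cone with axis $I$.

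**Interactions.** Let $H_I$ be self-adjoint, with spectral projections commuting with $\mathcal O_{-r}$ and $\mathcal I_r$. Suppose that $H_I$ is bounded, or $H_0$-bounded with relative bound less than one, and put $H=H_0+H_I$. The relative form bound is then also less than one, which gives Assumption 2.2.

For $A\in\mathcal I_r$ and $t\ge0$, conjugation by $(e^{itH_I/k}e^{itH_0/k})^k$ maps $A$ to $\tau_t(A)$, because all intermediate operators lie in $\mathcal I_r$. The same holds for $A\in\mathcal O_{-r}$ and $t\le0$. Assumption 2.1 now follows from the Trotter product formula.
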